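\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{exem}{Example}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fp}{\hat{\omega}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title{Darboux Theorems for Multisymplectic and Polysymplectic Forms
       without Integrability Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine all polylagrangian and multilagrangian types for which
closedness alone implies the existence of canonical coordinates, both on
fiber bundles and on manifolds with no given fibration. On manifolds, the
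multisymplectic type of field theory is one of the exceptions. For $N\geq3$
fields in $n\geq3$ dimensions, we show that the germs of closed forms of
this type are classified by the germs of $n$-vector fields on $\R^n$.
A second exceptional family, of degree three, is classified by the germs
of Poisson structures.
\end{abstract}

\section*{Introduction}

The hamiltonian description of $N$ fields on an $n$-dimensional space-time
rests on an $(n+1)$-form which, up to sign conventions, reads
\begin{equation}\label{eq:DW}
 \omega=dp_i^\mu\wedge dq^i\wedge d^nx_\mu+dp\wedge d^nx ,
 \qquad d^nx_\mu=\ii_{\partial_\mu}d^nx .
\end{equation}
For $n=1$ this is a symplectic form, and Darboux's theorem says that every
closed form which has this algebraic shape at each point can be written
as~\eqref{eq:DW} in suitable coordinates. The known Darboux theorems for
forms of higher degree, or with vector values, ask for more. Our aim is to
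decide exactly when their additional hypotheses can be dropped, and to find
what replaces~\eqref{eq:DW} when they cannot.

The first such theorem is due to Martin~\cite{Mar} and concerns forms
modelled on the bundle of all $k$-forms over a manifold; see also
Refs~\cite{CIL,SW}. Vector-valued $2$-forms were treated in
Refs~\cite{Aw,Gr}, and bundles of partially horizontal forms in
Ref.~\cite{LDS}. Forger and Gomes~\cite{FG} unified these situations through
their notions of polylagrangian and multilagrangian forms, whose global
structure was studied in Ref.~\cite{FY}. Besides closedness, their Darboux
theorems \cite[Theorems 10 and 11]{FG} use two integrability hypotheses.
The form lives on a fiber bundle, so that the vertical distribution $V$ is
involutive, and a certain isotropic distribution $L\subset V$ must be
involutive too. They prove that the second hypothesis is automatic when the
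form, or in the multilagrangian case its symbol, has at least three
components.

The subject is surveyed in Refs~\cite{RW,GLRR}. Recently, de Le\'on,
Izquierdo-L\'opez and Lainz~\cite{LIL} have approached it through the
structure tensors of $G$-structures. They give a general scheme for proving
that the vanishing of these tensors implies flatness, and they compute the
stabilizers of the types used in field theory. We ask instead which
obstructions can be non-zero for a closed form, and what the non-flat forms
are. To our knowledge, neither the complete lists of exceptions nor the
classification given below has appeared before. We claim no priority for
individual cases within Martin's family; in particular, the exceptional
behavior of $3$-forms in dimension six is well known~\cite{RW,DPT}.

On fiber bundles, the answer depends on a single integer $\delta$, the
number of terms of the canonical expression which contain a given $dq^i$.
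\emph{Closedness implies the existence of canonical coordinates if and only
if $\delta\neq2$} (Theorem~\ref{thm:bundle}). We then discard the fibration
and assume only that $\omega$ is closed and has a multilagrangian algebraic
type at each point. The Darboux theorem survives except for three explicit
families of types, and it fails for each of these
(Theorem~\ref{thm:manifold}).

For $n,N\geq2$, the type of~\eqref{eq:DW} is among the exceptions. Given a
function $f(x)$, put
\begin{equation}\label{eq:modeln}
 \theta=\frac{\zeta^1\wedge\dots\wedge\zeta^n-d^nx}{f}
        +p\,\zeta^1\wedge\dots\wedge\zeta^n ,
 \qquad \zeta^\mu=dx^\mu+f\,p_i^\mu\,dq^i .
\end{equation}
The quotient is a polynomial in $f$, so $f$ may have zeros. The form
$d\theta$ has the algebraic type of~\eqref{eq:DW} near the origin. For $f=0$
it equals~\eqref{eq:DW}. For $f=1$ it is the canonical form on the bundle of
decomposable $n$-forms, which underlies Carath\'eodory's field theory (see
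Ref.~\cite{HK} for the geometry of such alternatives to the theory of
de Donder and Weyl). Our main result, Theorem~\ref{thm:class}, states that
\emph{for $n,N\geq3$ there are no other local models, and the germ of
$c=f\,\partial_1\wedge\dots\wedge\partial_n$ up to diffeomorphism is a
complete invariant}. The same theorem classifies a family of closed
$3$-forms. Their primitives are
\begin{equation}\label{eq:model2}
 \begin{gathered}
 \theta=\eta_\mu\wedge dx^\mu+\tfrac12\,c^{\mu\nu}\eta_\mu\wedge\eta_\nu
        +\tfrac12\,p_{\mu\nu}\,\zeta^\mu\wedge\zeta^\nu ,\\
 \eta_\mu=p_{i,\mu}\,dq^i ,\qquad \zeta^\mu=dx^\mu+c^{\mu\nu}\eta_\nu ,
 \end{gathered}
\end{equation}
where $c(x)$ is an arbitrary Poisson structure, whose germ is again a
complete invariant. The first two terms are the integrand of the Poisson
sigma model~\cite{SS}.

The classification borrows its tools from Dirac geometry: twisted brackets
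and gauge transformations~\cite{SeW}, their analogues in higher
degree~\cite{Za}, transport along Euler vector fields~\cite{BLM} and
Moser's argument for Poisson structures~\cite{AM}. They become available
because a closed form of either type turns out to determine such a
structure.

\section{Poly- and multilagrangian forms on vector spaces}

Vector spaces are real and finite-dimensional, and $L^\perp$ is the
annihilator of $L$. The letters $I,S$ denote subsets of $\{1,\dots,N\}$ and
$J,K$ subsets of $\{1,\dots,n\}$, listed in increasing order. We write
$\vartheta^I$ and $\zeta^J$ for the corresponding exterior products.
Coefficients are extended antisymmetrically, so that
$\pi_{iS}=\pm\pi_{\{i\}\cup S}$ if $i\notin S$ and $\pi_{iS}=0$ otherwise.
Throughout, $k,N\geq1$.

We recall the definitions and the algebraic Darboux theorems of
Ref.~\cite[Theorems 3 and 6]{FG}. Let $\hat T$ have a basis
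$\hat e_1,\dots,\hat e_{\hat n}$, and let $k\leq N$. A $\hat T$-valued
$(k+1)$-form $\fp$ on $V$ is \textbf{polylagrangian of type} $(\hat n,k,N)$
if there is a subspace $L$ of codimension $N$ such that
$\{\ii_u\fp\mid u\in L\}=\Lambda^kL^\perp\otimes\hat T$. Equivalently,
\begin{equation}\label{eq:poly}
 \fp=\sum_a\sum_{|I|=k}\pi^a_I\wedge\vartheta^I\otimes\hat e_a
\end{equation}
with linearly independent $1$-forms $\pi^a_I,\vartheta^i$. The $\vartheta^i$
may be any basis of $L^\perp$.

Next, let $2\leq r\leq k+1$ and put
\[
 s=r-1,\qquad m=k+1-r .
\]
Assume $m\leq n$ and $k\leq N+n$. (We omit the case $r=1$, in which $L=V$.)
Consider subspaces $L\subset V\subset W$ such that $T=W/V$ has dimension $n$
and $V/L$ has dimension $N$. Choose a basis $\zeta^\mu$ of $V^\perp=T^*$ and
complete it by $1$-forms $\vartheta^i$ to a basis of $L^\perp$. A form is
\textbf{$j$-horizontal} if it lies in the ideal generated by the $\zeta^J$
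with $|J|=j$. A monomial $\vartheta^I\wedge\zeta^J$ is \textbf{admissible}
if $|I|+|J|=k$ and $|I|\leq s$. An $m$-horizontal $(k+1)$-form $\omega$ on
$W$ is \textbf{multilagrangian of type} $(k,r,n,N)$ if
$\{\ii_u\omega\mid u\in L\}$ is the span of the admissible monomials.
Equivalently,
\begin{equation}\label{eq:multi}
 \omega=\sum_{\text{admissible}}\pi_{I,J}\wedge\vartheta^I\wedge\zeta^J
\end{equation}
with linearly independent $1$-forms $\pi_{I,J},\vartheta^i,\zeta^\mu$.
Again, any bases $\zeta^\mu,\vartheta^i$ as above may be used. The
multisymplectic form~\eqref{eq:DW} has $k=n$ and $r=2$. Both~\eqref{eq:poly}
and~\eqref{eq:multi} may have a kernel, which lies in $L$.

\begin{defi}
The type $(k,r,n,N)$ is \textbf{proper} if $r\leq N$ and $r\leq k$. It is
\textbf{special} if $r=2$, $N\geq3$, $n\geq2$ and $k\in\{2,n\}$. The
\textbf{multiplicity} $\delta$ of a type is the number of terms
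in~\eqref{eq:poly} or~\eqref{eq:multi} which contain $\vartheta^1$, that is,
\[
 \delta=\hat n\binom{N-1}{k-1}
 \qquad\text{or}\qquad
 \delta=\sum_{t=1}^{r-1}\binom{N-1}{t-1}\binom{n}{k-t},
\]
respectively.
\end{defi}

For an improper type, all monomials of degree $k$ are admissible. Then
$\omega$ is a polylagrangian form of type $(1,k,N+n)$ on $W$, with the same
$L$ and the same multiplicity. For a proper type, put
\[
 \omega_J=\sum_{|I|=s}\pi_{I,J}\wedge\vartheta^I\qquad(|J|=m).
\]
The restrictions of these forms to $V$ are the components of the
\textbf{symbol} of $\omega$. It is polylagrangian of type
$\bigl(\binom nm,s,N\bigr)$ and has multiplicity
$\hat\delta=\binom nm\binom{N-1}{s-1}\leq\delta$. If $s=1$ or $m=n$, then
$\delta=\hat\delta$. Otherwise both factors of $\hat\delta$ are at least
$2$. Hence
\begin{equation}\label{eq:delta}
 \delta\geq3\iff\hat\delta\geq3 ,
\end{equation}
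and the types with $\delta\leq2$ are the following.
\begin{center}
\begin{tabular}{l|l|l}
 & $\delta=1$ & $\delta=2$\\ \hline
 polylagrangian & $\hat n=1$, $k\in\{1,N\}$ & $\hat n=2$, $k\in\{1,N\}$,\\
                &                           & or $(\hat n,k,N)=(1,2,3)$\\ \hline
 improper & $k\in\{1,N+n\}$ & $k=2$, $N+n=3$\\ \hline
 proper   & $r=2$, $k=n+1$  & $k=r=n=2$,\\
          &                 & or $r=N=3$, $k=n+2$
\end{tabular}
\end{center}

The uniqueness of $L$ in the next statement is contained in Ref.~\cite{FG}
when $V$ is given. We need to recover both subspaces from the form alone.

\begin{prp}\label{prp:unique}
Let $\omega$ be a poly- or multilagrangian form of a given type. If
$\delta\geq2$, then
\[
 L^\perp=\{\xi\mid \xi\wedge\ii_w\omega=0
          \text{ for some $w$ with }\ii_w\omega\neq0\}.
\]
If the type is proper, then $V$ is determined by $\omega$ as well.
\end{prp}

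\begin{proof}
When there are forms $\zeta^\mu$, let $\delta'$ be the number of admissible
monomials containing $\zeta^1$. Exchanging $\vartheta^1$ and $\zeta^1$ maps
the admissible monomials containing $\vartheta^1$ injectively to those
containing $\zeta^1$, so $\delta'\geq\delta$. For a proper type this map
misses the monomials with $|I|=s$, $1\notin I$ and $1\in J$, so
$\delta'>\delta$.

Suppose $\delta\geq2$. A non-zero $\xi\in L^\perp$ can be taken as
$\vartheta^1$ or as $\zeta^1$, so it divides a non-zero contraction
$\ii_u\omega$. Conversely, let $\xi\notin L^\perp$ and
$\xi\wedge\ii_w\omega=0$. Multiplication by $\xi$ is injective on the
exterior algebra of $L^\perp$. If $w\in L$, this gives $\ii_w\omega=0$. If
$w\notin L$, it gives $\ii_w\ii_u\omega=0$ for all $u\in L\cap\ker\xi$, so
the map $u\mapsto\ii_w\ii_u\omega$ has rank at most $1$ on $L$. But the
basis of $L^\perp$ can be chosen so that only $\vartheta^1$, or only
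$\zeta^1$, is non-zero on $w$. The rank is therefore $\delta$ or $\delta'$,
a contradiction.

Let the type be proper. For non-zero $\xi\in L^\perp$, the forms
$\ii_u\omega$ with $u\in L$ and $\xi\wedge\ii_u\omega=0$ make up a space of
dimension $\delta'$ if $\xi\in V^\perp$ and of dimension $\delta$ otherwise.
This determines $V$ when $\delta\geq2$. If $\delta=1$, then
$\omega=\sigma\wedge\zeta^1\wedge\dots\wedge\zeta^n$, where the $2$-form
$\sigma|_V$ has rank $2N\geq4$, and so
$V^\perp=\{\xi\mid\xi\wedge\omega=0\}$.
\end{proof}

\section{Two linear systems}

Closedness will impose linear equations on the tensors which measure the
failure of $L$ and $V$ to be involutive. We solve them here, using the
following elementary fact.
\begin{itemize}
\item[($*$)] Let $\alpha_1,\dots,\alpha_l$ be distinct members of a basis,
and suppose $\sum_j\alpha_j\wedge\beta_j=0$. Then every monomial of every
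$\beta_j$ contains one of $\alpha_1,\dots,\alpha_l$.
\end{itemize}
Indeed, multiplying by all the $\alpha$'s except $\alpha_j$ gives
$\alpha_1\wedge\dots\wedge\alpha_l\wedge\beta_j=0$.

\begin{prp}\label{prp:tau}
Let $\pi^a_I$ $(1\leq a\leq\hat n$, $|I|=k)$ be linearly independent
elements of a vector space $U$, and let $\tau^1,\dots,\tau^N\in\Lambda^2U$
satisfy
\begin{equation}\label{eq:tau}
 \sum_i\pi^a_{iS}\wedge\tau^i=0\qquad\text{for all $a$ and all $|S|=k-1$}.
\end{equation}
If $\hat n\binom{N-1}{k-1}\geq3$, then all $\tau^i$ vanish.
\end{prp}

\begin{proof}
Complete the $\pi^a_I$ to a basis. By ($*$), for each $a$ and each
$S\not\ni i$, every monomial of $\tau^i$ contains a factor $\pi^a_I$ with
$I\supset S$. Since a monomial has only two factors, this settles the case
$\hat n\geq3$. In the remaining cases $2\leq k<N$. Write $i^c$ for the
complement of $\{i\}$.

\emph{Case 1: $\hat n=2$.} A monomial of $\tau^i$ must be
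$\pi^1_I\wedge\pi^2_{I'}$ with $I,I'\supset i^c$. So $\tau^i=0$ unless
$N=k+1$, and then $\tau^i=t_i\,\pi^1_{i^c}\wedge\pi^2_{i^c}$ with
$t_i\in\R$. For $a=1$ and $S$ the complement of $\{i,j\}$,
equation~\eqref{eq:tau} reads
$\pi^1_{i^c}\wedge\pi^1_{j^c}\wedge(t_i\pi^2_{i^c}\pm t_j\pi^2_{j^c})=0$.
Hence $t_i=0$.

\emph{Case 2: $\hat n=1$ and $N=k+1$.} The hypothesis gives $N\geq4$. With
$u^j=(-1)^j\pi_{j^c}$, the equations are $u^j\wedge\tau^i=u^i\wedge\tau^j$.
The $3$-form $u^i\wedge\tau^i$ is thus annihilated by multiplication with
each of the $N\geq4$ independent elements $u^j$, so it vanishes. Write
$\tau^i=u^i\wedge\lambda^i$. The equations now say that
$\lambda^i+\lambda^j\in\mathrm{span}(u^i,u^j)$ for $i\neq j$. Therefore, for
distinct $i,j,l$,
\[
 2\lambda^i=(\lambda^i+\lambda^j)+(\lambda^i+\lambda^l)
            -(\lambda^j+\lambda^l)\in\mathrm{span}(u^i,u^j,u^l).
\]
Varying $j$ and $l$ shows that $\lambda^i$ is a multiple of $u^i$, so
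$\tau^i=0$.

\emph{Case 3: $\hat n=1$ and $N\geq k+2$.} No $I$ contains $i^c$, so every
monomial of $\tau^i$ has the form $\pi_I\wedge\pi_{I'}$. If $k\geq3$, choose
$j\notin I\cup\{i\}$, $j'\notin I'\cup\{i\}$ and a set $S\not\ni i$
containing $j$ and $j'$. Then $S$ lies in neither $I$ nor $I'$, so the
monomial does not occur.

If $k=2$, put $E=\R^N$ and regard the $\pi_{ij}$ as the coordinates on
$\Lambda^2E^*$. Then $\tau$ is a skew bilinear map
$\Lambda^2E^*\times\Lambda^2E^*\to E$, and~\eqref{eq:tau} becomes
\[
 \ii_{\tau(u,v)}w+\ii_{\tau(v,w)}u+\ii_{\tau(w,u)}v=0 .
\]
Put $F_\alpha(\beta,\gamma,\epsilon)
=\epsilon(\tau(\alpha\wedge\beta,\alpha\wedge\gamma))$. Take linearly
independent $\alpha,\beta,\gamma,\epsilon\in E^*$, and let
$u=\alpha\wedge\beta$ and $v=\alpha\wedge\gamma$. For
$w=\beta\wedge\epsilon$, the coefficient of $\epsilon$ gives
$F_\alpha(\beta,\gamma,\beta)=0$. For $w=\alpha\wedge\epsilon$, the
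coefficient of $\alpha$ shows that the cyclic sum of
$F_\alpha(\beta,\gamma,\epsilon)$ vanishes. As $N\geq4$, both identities
extend to all arguments by continuity. The first makes $F_\alpha$
alternating, and the second then gives $F_\alpha=0$. It follows that
$\tau(\alpha\wedge\beta,\gamma\wedge\epsilon)$ is alternating in its four
arguments, hence symmetric under exchange of the two pairs. It is also
skew under this exchange, so $\tau=0$.
\end{proof}

We identify a $k$-vector $C\in\Lambda^kT$ with the linear map
$\Lambda^{k-1}T^*\to T$ defined by
$\langle\eta,C\xi\rangle=\langle\eta\wedge\xi,C\rangle$.

\begin{prp}\label{prp:rho}
Let $\omega$ have a proper type with $r<N$, and let
$\rho^1,\dots,\rho^n\in\Lambda^2V^*$ satisfy
\begin{equation}\label{eq:rho}
 \sum_\mu\omega_{\mu K}|_V\wedge\rho^\mu=0\qquad\text{for all $|K|=m-1$}.
\end{equation}
If the type is not special, then all $\rho^\mu$ vanish. If it is special,
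there is a unique $C\in\Lambda^kT$ such that
$\rho^\mu(v,w)=\langle\zeta^\mu,C(\ii_w\ii_v\omega)\rangle$ for all
$v,w\in V$.
\end{prp}

\begin{proof}
Complete the restrictions of $\vartheta^i,\pi_{I,J}$ to a basis of $V^*$,
and decompose
\[
 \rho^\mu=\rho_0^\mu+\sum_i\phi^\mu_i\wedge\vartheta^i+\rho_2^\mu
\]
according to the degree in the $\vartheta$'s. Note that $1\leq s\leq N-2$
and that for each $\mu$ there is a set $K\not\ni\mu$. We examine the parts
of~\eqref{eq:rho} of degree $s$, $s+2$ and $s+1$ in the $\vartheta$'s.

In degree $s$, we get $\sum_\mu\pi_{I,\mu K}\wedge\rho_0^\mu=0$ for each
$|I|=s$. There are at least three such $I$, so ($*$) gives $\rho_0^\mu=0$.
In degree $s+2$, we get $\vartheta^I\wedge\rho_2^\mu=0$ for all $|I|=s$, so
$\rho_2^\mu=0$. In degree $s+1$, we get
\[
 \sum_{i\in I'}\sum_{\mu\notin K}
 \pm\,\pi_{I'\setminus\{i\},\mu K}\wedge\phi_i^\mu=0
 \qquad\text{for all $|I'|=s+1$}.
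\]
By ($*$), $\phi_i^\mu$ is a combination of forms $\pi_{I,J}$ with $|I|=s$
and with $I$ contained in every $I'\ni i$. Since $s+1<N$, this means
$I\subset\{i\}$. Hence $\rho^\mu=0$ if $s\geq2$.

If $s=1$, there are linear maps $C_i:\Lambda^mT^*\to T$ such that
$\rho^\mu=\sum_{i,J}\langle\zeta^\mu,C_i\zeta^J\rangle\,
\pi_{i,J}\wedge\vartheta^i$. For $i\neq j$, the coefficients of
$\pi_{i,J}\wedge\vartheta^i\wedge\pi_{j,J'}\wedge\vartheta^j$
in~\eqref{eq:rho} give
\begin{equation}\label{eq:iso}
 \ii_{C_i\xi}\,\xi'+\ii_{C_j\xi'}\,\xi=0
 \qquad\text{for all $\xi,\xi'\in\Lambda^mT^*$}.
\end{equation}
Comparing the equations for $(i,j)$ and $(l,j)$ and using $N\geq3$, we see
that all $C_i$ equal one map $C$, which satisfies $\ii_{C\xi}\xi=0$.

Such maps were determined in Ref.~\cite[Section 3.1]{Za}; here is the short
argument. If $m=n$, then $C=0$. If $m=1$, then $C$ is a bivector. If
$m=n-1$, then $C(\ii_X(\zeta^1\wedge\dots\wedge\zeta^n))$ is proportional to
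$X$ for every $X$, with a factor necessarily independent of $X$, so $C$ is
an $n$-vector. Finally, let $2\leq m\leq n-2$. Given $\mu$ and $J$, choose
$K$ with $|K|=m-1$, $\mu\notin K$ and $K\not\subset J$. For $\xi=\zeta^J$
and $\xi'=\zeta^\mu\wedge\zeta^K$, the coefficient of $\zeta^K$
in~\eqref{eq:iso} is $\langle\zeta^\mu,C\zeta^J\rangle$. Hence $C=0$. As
$k=m+1$, this proves the assertions, uniqueness following from the fact
that the forms $\ii_w\ii_v\omega=\sum_J\omega_J(v,w)\,\zeta^J$ span
$\Lambda^mT^*$.
\end{proof}

\section{Integrability}

All objects are now of class $C^\infty$. As in Ref.~\cite{FG}, a
\textbf{polylagrangian fiber bundle} is a fiber bundle $P\to M$ with a form
$\fp$ on its vertical bundle $V$, taking values in a vector bundle $\hat T$
over $M$, which is closed on each fiber and has a fixed polylagrangian type
at each point. A \textbf{multilagrangian fiber bundle} carries a closed
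form $\omega$ on $P$ which has a fixed multilagrangian type with respect to
the vertical bundle. More generally, a form on an arbitrary manifold $P$ is
\textbf{of type} $(k,r,n,N)$ if its value at each point can be written
as~\eqref{eq:multi}. It is \textbf{flat} if it has constant coefficients in
some chart around each point.

In all three settings, the $1$-forms in~\eqref{eq:poly}
and~\eqref{eq:multi} can locally be chosen smooth. Indeed, in a local
trivialization the form is a smooth map into a single orbit of a Lie group
$G$, namely the general linear group or the stabilizer of the vertical
subspace. Orbits are initial submanifolds~\cite[5.14]{KMS}, so this map is
smooth as a map into the homogeneous space and lifts locally to $G$.
Consequently $L$ and $V$ are smooth whenever Proposition~\ref{prp:unique}
determines them. This covers the case left open in
Ref.~\cite[Remark 2]{FG}; for Martin's forms it is known~\cite{GLRR}.

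Three applications of Cartan's formula show that, for a closed form $\omega$
and vector fields $u,v,w$,
\begin{equation}\label{eq:cartan}
 \cyc\bigl(\Lie_u\ii_w\ii_v\omega+\ii_{[v,w]}\ii_u\omega\bigr)
 =d\,\ii_w\ii_v\ii_u\omega .
\end{equation}
We write $\overline X$ for the class of a tangent vector $X$ in $T=TP/V$.

\begin{thm}[Integrability theorem]\label{thm:int}\
\begin{enumerate}
\item[(a)] On a poly- or multilagrangian fiber bundle with $\delta\geq3$,
the distribution $L$ is involutive.
\item[(b)] For a closed form of a proper, non-special type with $r<N$, the
distribution $V$ is involutive.
\item[(c)] For a closed form of special type, there is a unique smooth
section $C$ of $\Lambda^kT$ such that
\begin{equation}\label{eq:C}
 \overline{[v,w]}+C(\ii_w\ii_v\omega)=0\qquad\text{for all $v,w\in\Gamma(V)$}.
\end{equation}
If $n\geq3$, then $L$ is involutive.
\end{enumerate}
\end{thm}

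\begin{proof}
(a) Put $\tau^i=d\vartheta^i|_L$, so that
$\vartheta^i([v,w])=-\tau^i(v,w)$ for sections $v,w$ of $L$. Contraction
with two sections of $L$ annihilates the form, so~\eqref{eq:cartan} reduces
to
\begin{equation}\label{eq:LLL}
 \cyc\ii_{[v,w]}\ii_u\omega=0\qquad\text{for all $u,v,w\in\Gamma(L)$}.
\end{equation}
In the polylagrangian case we apply this to each component on each fiber.
The coefficient of $\vartheta^S$ is equation~\eqref{eq:tau} with $U=L^*$,
so $\tau^i=0$ by Proposition~\ref{prp:tau}, and $L$ is involutive. This also
covers the improper types. For a proper type, we use that $[v,w]$ lies in
$V$. The coefficients of $\vartheta^S\wedge\zeta^J$ with $|J|=m$
in~\eqref{eq:LLL} then form the system~\eqref{eq:tau} for the symbol, and
Proposition~\ref{prp:tau} applies by~\eqref{eq:delta}.

(b), (c) The form $\omega-\sum_{|J|=m}\omega_J\wedge\zeta^J$ is
$(m+1)$-horizontal, so its derivative is $m$-horizontal. Modulo
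$m$-horizontal forms, therefore,
\[
 0=d\omega\equiv\pm\sum_{|K|=m-1}\sum_\mu
   \omega_{\mu K}\wedge d\zeta^\mu\wedge\zeta^K .
\]
Thus $\rho^\mu=d\zeta^\mu|_V$ solves~\eqref{eq:rho}, and
Proposition~\ref{prp:rho} gives (b) and~\eqref{eq:C}. The section $C$ is
smooth because the forms $\ii_w\ii_v\omega$ span $\Lambda^{k-1}V^\perp$.
Finally, \eqref{eq:C} shows that brackets of sections of $L$ lie in $V$.
This is the only consequence of the fibration used in (a), and a special
type has $\delta=n$.
\end{proof}

\section{The Darboux Theorems}

We shall use the radial homotopy operators $H_z$ of
Appendix~\ref{app:radial}. We also recall that a closed form whose kernel
has constant dimension is locally the pull-back of a non-degenerate form on
the space of leaves of its kernel.

\begin{thm}[Darboux theorem on fiber bundles]\label{thm:bundle}
Let $P\to M$ be a poly- or multilagrangian fiber bundle with $\delta\neq2$.
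Let $x^\mu$ be local coordinates on $M$ and, in the polylagrangian case, let
$\hat e_a$ be a local frame of $\hat T$. Then near each point over their
domain, the $x^\mu$ extend to a coordinate system in which
\begin{equation}\label{eq:canon}
 \fp=\sum_a\sum_{|I|=k}dp^a_I\wedge dq^I\otimes\hat e_a
 \quad\text{or}\quad
 \omega=\sum_{\mathrm{admissible}}dp_{I,J}\wedge dq^I\wedge dx^J ,
\end{equation}
respectively. If $\delta=2$, such coordinates exist if and only if $L$ is
involutive, and for every type with $\delta=2$ there is a bundle on which
they exist nowhere.
\end{thm}

\begin{proof}
Suppose first that $L$ is involutive. This is the situation of
Ref.~\cite{FG}, and we include a short proof. Choose coordinates $(x,q,y)$
with $L=\{dx=dq=0\}$, centered at the given point after a translation. In
the multilagrangian case put
\[
 \theta=H_y\omega+H_q(\omega|_{y=0})+H_x(\omega|_{y=q=0}),
\]
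so that $d\theta=\omega$. Since $L$ is isotropic, $\theta$ contains no
$dy$. Each of its terms is $m$-horizontal: $H_y$ and $H_q$ remove no $dx$,
and the last term has degree $k\geq m$ in the $dx^\mu$. Thus
$\theta=\sum p_{I,J}\,dq^I\wedge dx^J$, summed over the admissible
monomials. For $u\in L$ we get
$\ii_u\omega=\sum dp_{I,J}(u)\,dq^I\wedge dx^J$, and these forms exhaust the
span of the admissible monomials. So the $dp_{I,J}$ are independent on $L$,
and $(x,q,p)$ is part of a coordinate system. In the polylagrangian case,
treat $x$ as a parameter and omit the last term of $\theta$.

By Theorem~\ref{thm:int}, this settles the case $\delta\geq3$. If
$\delta=2$ and~\eqref{eq:canon} holds, then $L=\{dx=dq=0\}$ by
Proposition~\ref{prp:unique}, so $L$ is involutive.
Example~\ref{ex:L} in Appendix~\ref{app:ex} shows that this can fail
everywhere.

For $\delta=1$, the table leaves three classical situations. In the first,
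$\fp=\sigma$ or $\omega=\sigma\wedge d^nx$, where $\sigma$ is a vertical
$2$-form of constant rank which is closed on the fibers. Here Darboux's
theorem with parameters applies. In the second, the form is decomposable.
On the leaf space of its kernel it reads $g\,dy\wedge d^Nq$ or
$g\,dy\wedge d^Nq\wedge d^nx$ with $g\neq0$, and we take $p=\int g\,dy$. In
the third, $\omega$ is a $2$-form on $P$. The leaf space of its kernel is
symplectic, and the $x^\mu$ are independent functions on it. They Poisson
commute, since their differentials annihilate a lagrangian subspace at each
point. By the Carath\'eodory--Jacobi--Lie theorem~\cite{LM}, they are among
the position coordinates of a Darboux chart.
\end{proof}

\begin{thm}[Darboux theorem on manifolds]\label{thm:manifold}
All closed forms of type $(k,r,n,N)$ are flat if and only if the type is
none of the following:
\begin{enumerate}
\item[(i)] improper, with $k=2$ and $N+n=3$;
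\item[(ii)] proper, with $r=N$;
\item[(iii)] special.
\end{enumerate}
For every type, a given closed form is flat if and only if $V$ is involutive
when the type is proper, and $L$ is involutive when $\delta=2$.
\end{thm}

\begin{proof}
We begin with the last assertion. The conditions are necessary: by
Proposition~\ref{prp:unique}, the distributions concerned are constant in
any chart in which $\omega$ is constant. They are sufficient by
Theorem~\ref{thm:bundle}. For an improper type we apply it to $\omega$ as a
polylagrangian form over a point, and for a proper type we apply it to a
local fibration by the leaves of $V$.

Outside (i)--(iii), the table gives $\delta\neq2$, and
Theorem~\ref{thm:int}(b) shows that $V$ is involutive if the type is proper.
So $\omega$ is flat. Non-flat forms of the types (i) and (ii) are given in
Examples~\ref{ex:L} and~\ref{ex:V}. For (iii), take a non-zero constant $c$
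in Lemma~\ref{lem:model} below; then $V$ is not involutive,
by~\eqref{eq:C}.
\end{proof}

\section{Normal forms for the special types}

Fix a special type, so that $r=2$, $N\geq3$, $n\geq2$ and $k\in\{2,n\}$.
Passing to the leaf space of the kernel, we may restrict attention to
non-degenerate forms. By a \textbf{Nambu--Poisson tensor} on an
$n$-dimensional manifold we mean a Poisson bivector field if $k=2$, and an
arbitrary $n$-vector field if $k=n$. The two notions agree when $n=2$.

Let $\omega$ be a closed form of the given type on $P$. A \textbf{slice} is
an $n$-dimensional submanifold $\Sigma$ which is transverse to $V$ and
satisfies $\omega|_\Sigma=0$. Since $T\Sigma\cong T|_\Sigma$, the section
$C$ of Theorem~\ref{thm:int} induces a $k$-vector field $C_\Sigma$ on
$\Sigma$.

To describe the models, let $c$ be a $k$-vector field near $0\in\R^n$.
Consider the space with coordinates $x^\mu,q^i$ and the coefficients
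(``momenta'') of
\[
 \xi_i=\sum_{|J|=k-1}p_{i,J}\,dx^J ,\qquad b=\sum_{|J|=k}p_J\,dx^J .
\]
For $k=n$ we also write $\xi_i=p_i^\mu\,d^nx_\mu$, $b=p\,d^nx$ and
$c=f\,\partial_1\wedge\dots\wedge\partial_n$. Let $\theta_c$ be the
form~\eqref{eq:modeln} if $k=n$ and the form~\eqref{eq:model2} if $k=2$, and
put $\omega_c=d\theta_c$. In both cases
$\zeta^\mu=dx^\mu+(c\,\xi_i)^\mu\,dq^i$, and these forms annihilate the
vectors $v_i=\partial/\partial q^i-c\,\xi_i$. Direct substitution shows that
\begin{equation}\label{eq:char}
 \ii_{v_i}\theta_c=\xi_i ,\qquad\theta_c\equiv b\pmod{dq^1,\dots,dq^N}.
\end{equation}
These conditions characterize $\theta_c$ pointwise among the $k$-forms in
$dx,dq$. Indeed, the difference of two solutions is a form in the
$\zeta^\mu$ alone, and it vanishes modulo the $dq^i$.

\begin{lem}\label{lem:model}
The form $\omega_c$ is $(k-1)$-horizontal with respect to $V=\{\zeta=0\}$
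near the origin if and only if $c$ is Nambu--Poisson near $0$. In that case,
near the origin, $\omega_c$ is non-degenerate of type $(k,2,n,N)$ with
$L=\{dx=dq=0\}$, and the $x$-plane is a slice $\Sigma$ with $C_\Sigma=c$.
\end{lem}

\begin{proof}
Let $k=n$. Where $f\neq0$, we have
$\omega_c=d\bigl((p+1/f)\,\zeta^1\wedge\dots\wedge\zeta^n\bigr)$. In the
interior of the zero set of $f$, the form $\omega_c$ is~\eqref{eq:DW}. So
$\omega_c$ is $(n-1)$-horizontal on a dense set, and hence everywhere. For
$k=2$,
\[
 \omega_c=d\eta_\mu\wedge\zeta^\mu
 +\tfrac12\,dc^{\mu\nu}\wedge\eta_\mu\wedge\eta_\nu
 +d\bigl(\tfrac12\,p_{\mu\nu}\,\zeta^\mu\wedge\zeta^\nu\bigr),
\]
whose restriction to $V$ is
$-\frac12\,c^{\lambda\kappa}\,\partial_\lambda c^{\mu\nu}\,
\eta_\kappa\wedge\eta_\mu\wedge\eta_\nu$. Its coefficient of
$dq^i\wedge dq^j\wedge dq^l$ is a non-zero constant times the Schouten
bracket $[c,c](\xi_i,\xi_j,\xi_l)$. Since $N\geq3$, it vanishes near the
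origin precisely when $c$ is Poisson.

Suppose now that $\omega_c$ is $(k-1)$-horizontal. Since $\theta_c$ involves
only $dx$ and $dq$, the distribution $L$ is isotropic. So
$u\mapsto\ii_u\omega_c$ maps $L$ into the span of the admissible monomials
in $dq,\zeta$, which has the same dimension as $L$. Up to terms of order at
least two in the momenta, $\theta_c=dq^i\wedge\xi_i+b$. Hence $\omega_c$ is
given by~\eqref{eq:canon} at the points of $\Sigma$, and the map is
bijective near the origin. This proves the statement about the type, and
shows that $\Sigma$ is a slice. Finally, at the points of $\Sigma$ we have
$d\zeta^\mu=\sum_{i,J}(c\,dx^J)^\mu\,dp_{i,J}\wedge dq^i$, which gives
$C_\Sigma=c$.
\end{proof}

Returning to an arbitrary closed form $\omega$ of the given type, define
\begin{equation}\label{eq:D}
 \cD=\{(X,\xi)\in TP\oplus\Lambda^{k-1}V^\perp\mid\overline X+C\xi=0\}.
\end{equation}
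This is a subbundle of $TP\oplus\Lambda^{k-1}T^*P$ containing $V$, and
$\cD/V\cong\Lambda^{k-1}V^\perp$. A vector field $v$ acts on the sections of
$TP\oplus\Lambda^{k-1}T^*P$ through the Dorfman bracket twisted by $\omega$:
\[
 D_v(X,\xi)=\bigl([v,X],\ \Lie_v\xi+\ii_X\ii_v\omega\bigr).
\]

\begin{lem}\label{lem:inv}
For $v\in\Gamma(V)$, the operator $D_v$ preserves $\Gamma(\cD)$.
\end{lem}

\begin{proof}
For $e=(X,\xi)\in\Gamma(\cD)$ and a function $g$, we have
\[
 D_v(ge)=gD_ve+(vg)\,e ,\qquad D_{gv}e=gD_ve-(Xg)\,(v,0),
\]
where we used $\ii_v\xi=0$. So the class of $D_ve$ modulo $\cD$ is tensorial
in $v$ and $e$. By~\eqref{eq:C}, it vanishes for $e=(w,0)$ with
$w\in\Gamma(V)$. It thus depends only on $v$ and $\xi$; call it $Q(v,\xi)$.

For $u,v,w\in\Gamma(V)$ we have $\ii_w\ii_v\ii_u\omega=0$, because $r=2$.
The Jacobi identity and~\eqref{eq:cartan} therefore give
$\cyc D_uD_v(w,0)=0$, whence
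\[
 \cyc Q(u,\ii_w\ii_v\omega)=0 .
\]
Use the basis of $V$ dual to the forms $\vartheta^i,\pi_{I,J}$. Given a
basis vector $u$ and a set $J$ with $|J|=k-1$, choose
$i\in\{1,\dots,N\}$ such that $u$ is dual neither to $\vartheta^i$ nor to
any $\pi_{i,J'}$. Let $v$ and $w$ be dual to $\pi_{i,J}$ and $\vartheta^i$.
Then $\ii_w\ii_v\omega=\zeta^J$, while
$\ii_u\ii_v\omega=\ii_u\ii_w\omega=0$. Hence $Q(u,\zeta^J)=0$, so $Q=0$.
\end{proof}

\begin{thm}[Classification theorem]\label{thm:class}
Let $n,N\geq3$ and $k\in\{2,n\}$. Let $\omega$ be a closed non-degenerate
form of type $(k,2,n,N)$ on a manifold $P$, and let $o\in P$.
\begin{enumerate}
\item[(a)] There is a slice through $o$.
\item[(b)] Let $\Sigma$ be such a slice, and let $c$ be the expression of
$C_\Sigma$ in any coordinates on $\Sigma$ centered at $o$. Then $c$ is
Nambu--Poisson near $0$, and the germ of $\omega$ at $o$ is isomorphic to
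the germ of $\omega_c$ at the origin.
\item[(c)] Up to diffeomorphism, the germ of $C_\Sigma$ at $o$ does not
depend on $\Sigma$.
\end{enumerate}
Consequently, $c\mapsto\omega_c$ induces a bijection from the diffeomorphism
classes of germs of Nambu--Poisson tensors of degree $k$ on $(\R^n,0)$ to
the isomorphism classes of germs of closed non-degenerate forms of type
$(k,2,n,N)$. For $n=2$, the same statements hold for the forms whose
distribution $L$ is involutive.
\end{thm}

\begin{proof}
The distribution $L$ is involutive, by Theorem~\ref{thm:int}(c) or by
assumption. We work near $o$ and first construct a chart adapted to an
arbitrary $n$-dimensional submanifold $\Sigma\ni o$ transverse to $V$, with
given coordinates $x$.

Choose an $(n+N)$-dimensional submanifold $Y\supset\Sigma$ transverse to
$L$. Then $V\cap TY$ has rank $N$ and is complementary to $T\Sigma$. Let
$X_1,\dots,X_N$ be a frame of it. Give the coordinates $(x,q)$ to the image
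of $x\in\Sigma$ under the time-one flow of $\sum q^iX_i$. Extend $x$ and $q$
to functions which are constant on the leaves of $L$, and add coordinates
$y$ with $Y=\{y=0\}$. The radial field $y\,\partial_y$ lies in
$L\subset V$, and on $Y$ the radial field $q\,\partial_q$ lies in $V$. At
the point $o$, we have $V=\{dx=0\}$.

(a) On $P'=\{q=0\}$, the forms $\zeta^\mu$ and the forms $dx^\mu$ have the
same span. Therefore $\omega|_{P'}$ is polylagrangian of type $(1,k,n)$,
with the involutive distribution $L$. The first part of the proof of
Theorem~\ref{thm:bundle} extends $x$ to coordinates on $P'$ in which
$\omega|_{P'}=\sum_{|J|=k}dp_J\wedge dx^J$. Fixing all of these coordinates
except $x$ at their values at $o$ gives a slice.

(b) Let the chart be adapted to the slice $\Sigma$, and let $\pr(x,q,y)=x$.
Put
\[
 \theta=H_y\omega+H_q(\omega|_Y).
\]
This form contains no $dy$ and vanishes at $o$. It satisfies
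$d\theta=\omega$, since $\omega|_\Sigma=0$. Apply Lemma~\ref{lem:radial} of
Appendix~\ref{app:radial}, first to $Y\subset P$ and then to
$\Sigma\subset Y$. It shows that for each $(X,\xi)\in\cD$ there is
$\xi_0\in\Lambda^{k-1}T^*\Sigma$ with
\begin{equation}\label{eq:key}
 \xi+\ii_X\theta=\pr^*\xi_0 ,\qquad\pr_*X=-c\,\xi_0 .
\end{equation}

Choose sections $v_i$ of $V$ such that $dq^j(v_i)$ is the identity matrix.
By~\eqref{eq:key} for $(v_i,0)$, the form $\xi_i=\ii_{v_i}\theta$ involves
only the $dx^\mu$, and $v_i\equiv\partial/\partial q^i-c\,\xi_i$ modulo $L$.
Let $b$ be the part of $\theta$ which is free of $dq$. The map
$F=(x,q,\xi_1,\dots,\xi_N,b)$ into the model space sends $o$ to the origin,
and the characterization~\eqref{eq:char} gives $\theta=F^*\theta_c$. Hence
$\omega=F^*\omega_c$. As $\omega$ is non-degenerate, $F$ is an immersion,
and as the dimensions agree, it is a local diffeomorphism. It maps $V$ onto
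$\{\zeta=0\}$, so $c$ is Nambu--Poisson by Lemma~\ref{lem:model}.

(c) Let $\Sigma'$ be another slice through $o$. Since $V=\ker\pr_*$ at $o$,
the map $\pr$ identifies $\Sigma'$ with $\Sigma$. Under this identification,
put $c'=C_{\Sigma'}$ and $B=\theta|_{\Sigma'}$. The $k$-form $B$ is closed
and vanishes at $o$; write $B^\flat X=\ii_XB$. We apply~\eqref{eq:key} to
the pairs $(X,\xi)$ with $X=-c'\xi$ tangent to $\Sigma'$, and restrict to
$\Sigma'$. The result is $c'=c-c\,B^\flat c'$. Thus $c=c_0$ and $c'=c_1$ in
the family
\[
 c_t=(1+t\,c\,B^\flat)^{-1}c ,\qquad\dot c_t=-c_t\,B^\flat c_t ,
\]
which is defined near $o$ for $0\leq t\leq1$. Each $c_t$ is Nambu--Poisson.
For $k=n$ this is clear, and for $k=2$ it is the fact that the gauge
transform of a Poisson structure by a closed $2$-form is
Poisson~\cite{SeW}.

For any Nambu--Poisson tensor $c$ and any $(k-1)$-form $\alpha$,
\begin{equation}\label{eq:moser}
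 \Lie_{c\alpha}\,c=-c\,(d\alpha)^\flat c .
\end{equation}
Indeed, for $k=n$ and $\alpha=\ii_Zd^nx$, both sides equal
$-f^2(\mathrm{div}Z)\,\partial_1\wedge\dots\wedge\partial_n$. For $k=2$ it
suffices to take $\alpha=g\,dh$. Since $\Lie_{c\,dh}\,c=0$, both sides then
map $\xi$ to $\xi(c\,dg)\,c\,dh-\xi(c\,dh)\,c\,dg$.

Write $B=d\alpha$ with $\alpha$ vanishing at $o$, and put $Z_t=-c_t\alpha$.
By~\eqref{eq:moser}, $\dot c_t+\Lie_{Z_t}c_t=0$. The flow of $Z_t$ fixes
$o$, so it exists near $o$ up to time one, and it carries $c$ to $c'$.

It remains to deduce the bijection. By Lemma~\ref{lem:model} and (b), the
map $c\mapsto\omega_c$ is well defined on classes and surjective. An
isomorphism of germs of forms preserves $V$, by
Proposition~\ref{prp:unique}. It therefore preserves $C$ and maps slices to
slices, so injectivity follows from (c).
\end{proof}

\begin{cor}
Let $n,N\geq3$, and let $\omega$ be a closed non-degenerate form with the
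algebraic type of~\eqref{eq:DW} at each point. Near each point of an open
dense set, $\omega$ is isomorphic either to~\eqref{eq:DW} or to the
canonical form on the bundle of non-zero decomposable $n$-forms over
$\R^{n+N}$. These two models are nowhere locally isomorphic.
\end{cor}

\begin{proof}
In the interior of the zero set of $C$, Theorem~\ref{thm:class} gives
$f=0$. Where $C\neq0$, we can choose coordinates on a slice such that $f=1$.
Then $\theta_c+d^nx=(1+p)\,\zeta^1\wedge\dots\wedge\zeta^n$ is the
tautological form in a chart of the bundle of decomposable $n$-forms. The
tensor $C$ distinguishes the two models.
\end{proof}

\section{Conclusions and Outlook}

For every poly- or multilagrangian type, Theorems~\ref{thm:bundle}
and~\ref{thm:manifold} decide whether closedness suffices for the existence
of canonical coordinates. When it does not, the only obstructions are the
failures of $V$ and $L$ to be involutive. For the multisymplectic type with
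$n,N\geq3$, a local fibration over space-time exists precisely when the
tensor $C$ vanishes, and Theorem~\ref{thm:class} describes all the
alternatives.

In two situations we have obtained a criterion for flatness but no
classification of the non-flat forms. One is that of multiplicity two with
$L$ not involutive. The other consists of the proper types with $r=N$,
among them the multisymplectic type with two fields. By Example~\ref{ex:V},
a classification of these would include, when $\delta\geq2$, that of all
germs of distributions of rank $N$ on $\R^{n+N}$. A global question also
remains: which compact manifolds, if any, carry a closed form of special
type with $C\neq0$?

\appendix

\section{Non-flat examples}\label{app:ex}

\begin{exem}\label{ex:L}
Take any type with $\delta=2$ and the corresponding form~\eqref{eq:canon} on
its coordinate space, fibered by $x$. Exactly two terms contain $dq^1$; call
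their momenta $p'$ and $p''$. Replace $dq^1$ by
\[
 \vartheta^1=dq^1+p'\,dp'' .
\]
The new form has the same type. It differs from the old one by the product
of $p'\,dp'\wedge dp''$ with a constant form, so it is closed. Its
distribution $L$ contains $\partial/\partial p'$ and
$\partial/\partial p''-p'\,\partial/\partial q^1$, but not their bracket
$-\partial/\partial q^1$. For some types with $N=1$, examples of this kind
were constructed from $SU(2)$ and $U(2)$ in Ref.~\cite{FG}.
\end{exem}

\begin{exem}\label{ex:V}
Take a proper type with $r=N$. Let $E$ be any distribution of rank $N$ on an
$(n+N)$-dimensional manifold $Y$, and let $\vartheta^i,\zeta^\mu$ be a local
coframe with $E=\{\zeta=0\}$. Let $P\subset\Lambda^kT^*Y$ be the subbundle
spanned by the admissible monomials, and put
\[
 \omega=d\sum_{\text{admissible}}p_{I,J}\,\vartheta^I\wedge\zeta^J .
\]
A monomial of degree $k+1$ in $\vartheta,\zeta$ has at most $N=r$ factors
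$\vartheta^i$, so it is $m$-horizontal. Hence $\omega$ is $m$-horizontal
with respect to the preimage $V$ of $E$. It is of the given type, with $L$
tangent to the fibers of $P\to Y$. If $E$ is not involutive, as for
$\zeta^1=dx^1+q^1dq^2$ and $\zeta^\mu=dx^\mu$ $(\mu>1)$, then neither is
$V$, and $\omega$ is not flat. If $\delta\geq2$, the germ of $\omega$ at a
point of the zero section determines $L$ and $V$, and hence the germ of $E$.
\end{exem}

\section{Radial homotopies}\label{app:radial}

Let $z$ be a block of coordinates in a chart whose image is a product of
balls around the origin. Let $R=z\,\partial_z$ be the radial field of this
block, and let $h_t$ multiply $z$ by $t$, leaving the other coordinates
fixed. The usual homotopy operator
\[
 H_z\alpha=\int_0^1h_t^*(\ii_R\alpha)\,\frac{dt}{t}
\]
takes smooth forms to smooth forms and satisfies
$dH_z\alpha=\alpha-h_0^*\alpha$ when $\alpha$ is closed. We identify forms
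on $\{z=0\}$ with their pull-backs by $h_0$.

Now let $\omega$ be a closed non-degenerate form of special type on $P$, and
let $Z\subset P$ be a submanifold transverse to $V$, possibly open. With
$V_Z=V\cap TZ$ we have $TZ/V_Z=T|_Z$, so formula~\eqref{eq:D} defines a
bundle $\cD_Z\subset TZ\oplus\Lambda^{k-1}V_Z^\perp$. The conclusion of
Lemma~\ref{lem:inv} holds for $V_Z$, $\cD_Z$ and $\omega|_Z$. To see this,
extend the sections of $V_Z$ and $\cD_Z$ to sections of $V$ and $\cD$, apply
the lemma on $P$, and restrict to $Z$.

\begin{lem}\label{lem:radial}
Let $z$ be a block of coordinates on $Z$ such that $R$ lies in $V_Z$ and
$Z_0=\{z=0\}$ is transverse to $V$. For each $(X,\xi)\in\cD_Z$ there is a
$\xi_0$ with
\[
 (h_{0*}X,\xi_0)\in\cD_{Z_0}
 \qquad\text{and}\qquad
 h_0^*\xi_0=\xi+\ii_XH_z(\omega|_Z).
\]
\end{lem}

\begin{proof}
Write $\omega$ for $\omega|_Z$. For $0<t\leq1$, define an invertible linear
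map $\Phi_t$ from the fiber of $TZ\oplus\Lambda^{k-1}T^*Z$ at a point $a$ to
the fiber at $h_t(a)$ by
\[
 \Phi_t(X,\xi)=(h_{t*}X,\xi_t),\qquad
 h_t^*\xi_t=\xi+\ii_X\int_t^1h_\lambda^*(\ii_R\omega)\,
            \frac{d\lambda}{\lambda}.
\]
Differentiation gives, for every section $e$,
\[
 t\,\frac{d}{dt}\,\Phi_t^{-1}\bigl(e(h_ta)\bigr)
 =\Phi_t^{-1}\bigl((D_Re)(h_ta)\bigr).
\]
Since $D_R$ preserves $\Gamma(\cD_Z)$, this is a closed linear system of
differential equations when $e$ runs through a frame of $\cD_Z$. The span of
the vectors $\Phi_t^{-1}(e(h_ta))$ is therefore constant. As $\Phi_1$ is the
identity, $\Phi_t$ preserves $\cD_Z$.

Thus, for $(X,\xi)\in\cD_Z$, we have $\xi_t\in\Lambda^{k-1}V_Z^\perp$ and
$\overline{h_{t*}X}+C\xi_t=0$. The maps $h_t^*$, restricted to the fibers of
$\Lambda^{k-1}V_Z^\perp$ at $h_t(a)$, depend continuously on $t\in[0,1]$.
They are injective even for $t=0$, because $Z_0$ is transverse to $V$. Since
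$h_t^*\xi_t$ converges to $\xi+\ii_XH_z\omega$ as $t\to0$, it follows that
$\xi_t$ converges. The restriction of its limit to $Z_0$ is the required
$\xi_0$.
\end{proof}

\end{document}
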